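\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{examples}{Examples}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ct}{\mathrm{ct}}
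\newcommand{\selfc}{\mathrm{sc}}

\begin{document}

\title{The supercharacter theories of large\\ symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Although there are many constructions of supercharacter theories, the complete list of theories is known for very few families of groups. This paper determines the list for the symmetric and alternating groups of all sufficiently large degree $n$. The group $S_n$ has exactly four supercharacter theories, and $A_n$ has exactly $2^{\selfc(n)}+1$, where $\selfc(n)$ is the number of self-conjugate partitions of $n$. In particular, a theory of $S_n$ with more than three superclasses already separates all the even conjugacy classes, and every central Schur ring over $S_n$ is schurian.
\end{abstract}

\section{Introduction}

Supercharacter theories have shown that a complicated character table can have a much simpler table hidden inside it. For the unipotent upper-triangular groups, Andr\'e and Yan found a table governed by set partitions \cite{An,Ya}. For the unipotent radicals of $\GL_n(\FF_q)$ and their normal pattern subgroups, Thiem found a whole family of tables, indexed by the lattice points of polytopes \cite{Th}. However, such constructions do not tell us which other theories a group might have, and \cite[Section 2.3]{Th} singles out their determination as a hard problem. This paper solves that problem for the symmetric and alternating groups of large degree.

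Diaconis--Isaacs axiomatized supercharacter theories as compatible partitions of the conjugacy classes and the irreducible characters \cite{DI}, and Hendrickson identified them with central Schur rings \cite{He}. This dictionary gives the theories of the cyclic groups, by work of Leung--Man \cite{LM}, and Lamar has treated the dihedral groups \cite{La}. Some of Schur's methods extend to nonabelian groups \cite{CMP}, and there are results for projective special linear groups \cite{HW}, but nonsolvable groups have mostly been approached one at a time. For example, Burkett--Lamar--Lewis--Wynn show that $\mathrm{Sp}_6(\FF_2)$ has only two theories by a computer search through the subsets of its thirty characters \cite{BLLW}. For the symmetric and alternating groups I know only of machine computations in small degree (see \cite{BLLW,La}).

The main result, Theorem \ref{Main}, says that for all sufficiently large $n$ the group $S_n$ has exactly four supercharacter theories. Their superclasses are the conjugacy classes; the even conjugacy classes together with the set of all odd permutations; the three sets $\{1\}$, $A_n-\{1\}$, $S_n-A_n$; and the two sets $\{1\}$, $S_n-\{1\}$. For $A_n$, every theory with more than two superclasses comes from the conjugacy classes by rejoining some of the $S_n$-classes that split. The existence of all these theories is well known, and the content of the theorem is that there are no others. Thus, in contrast to the unipotent case, the character table of $S_n$ has no substantial simplification: a theory has either at most three superclasses or more than half as many as there are partitions of $n$.

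The proof separates two cases. If all the nonidentity superclasses are large, then so are the supercharacters with nonlinear constituents. Since only small characters are nonzero on a long cycle, the superclass of that cycle is then forced to fill a coset of $A_n$, apart from the identity. If some nonidentity superclass is small, then we find a superclass that contains a noticeable fraction of its own products. An estimate for the number of cycles in a product shows that its elements move very few points, and a direct count then isolates the $3$-cycles. This last comparison of structure constants is in the spirit of Muzychuk's work on the Johnson scheme \cite{Mu}. Apart from classical facts about the characters of $S_n$ and $A_n$, the argument is self-contained.

Section \ref{SectionPreliminaries} collects the background and lists the known theories. Section \ref{SectionEstimates} proves the necessary estimates for characters and for products of conjugacy classes. Section \ref{SectionThreeCycles} shows that, outside of the two coarsest theories, the $3$-cycles always form a superclass. Section \ref{SectionClassification} recovers the remaining classes from the $3$-cycles, and derives the classification together with some consequences.

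The lower bound on $n$ is effective, but the proof as written makes it very large, and I have not tried to optimize it. Some bound is needed, since $S_6$ and $A_6$ have additional theories. This paper does not settle the degrees below the bound, nor the analogous problem for groups of Lie type.

\section{Preliminaries}\label{SectionPreliminaries}

This section reviews supercharacter theories and the classes and characters of $S_n$ and $A_n$, and ends with the theories that appear in the classification.

We say that $n$ is \emph{large} if it exceeds a suitable absolute constant. The constants implied by $O(\cdot)$ and $o(\cdot)$ are also absolute; in particular, they never depend on a choice of supercharacter theory. Logarithms are natural, and permutations are composed from right to left.

\subsection{Supercharacter theories}

Let $G$ be a finite group, and for $X\subseteq\Irr(G)$ let
$$\sigma_X=\sum_{\chi\in X}\chi(1)\chi.$$
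A \emph{supercharacter theory} of $G$ consists of a partition $\cK$ of $G$ and a partition $\cX$ of $\Irr(G)$ such that
\begin{description}
\item[(SC0)] $|\cK|=|\cX|$,
\item[(SC1)] $\{1\}\in\cK$,
\item[(SC2)] for each $X\in\cX$, the character $\sigma_X$ is constant on every $K\in\cK$.
\end{description}
We call the members of $\cK$ \emph{superclasses}, the members of $\cX$ \emph{blocks}, and the $\sigma_X$ \emph{supercharacters}. Up to scaling the supercharacters, this is the definition of \cite{DI}.

The supercharacters are orthogonal, with $\langle\sigma_X,\sigma_X\rangle=\sigma_X(1)$, so they form a basis for the space of functions constant on superclasses. In particular, superclasses are unions of conjugacy classes. The functions $\sigma_X/|G|$ are orthogonal idempotents for the convolution
$$(f*f')(g)=\sum_{xy=g}f(x)f'(y),$$
so this space is closed under convolution, and $\cK$ determines $\cX$.

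For $A,B\subseteq G$ and $\chi\in\Irr(G)$, let $\one_A$ be the indicator function of $A$, and let
$$N_{A,B}(g)=\#\{a\in A\mid ag\in B\}\qquad\text{and}\qquad \omega_\chi(A)=\sum_{a\in A}\frac{\chi(a)}{\chi(1)}.$$
The following properties are standard (see \cite{DI,He}).

\begin{lemma}\label{Basics}
Let $(\cK,\cX)$ be a supercharacter theory of $G$.
\begin{enumerate}
\item[(a)] The trivial character forms a block, and if $K\in\cK$, then $K^{-1}\in\cK$.
\item[(b)] If $A$ and $B$ are unions of superclasses, then so is $AB$, and $N_{A,B}$ is constant on superclasses.
\item[(c)] For $K\in\cK$, the value $\omega_\chi(K)$ depends only on the block containing $\chi$.
\item[(d)] For $g\in K\in\cK$,
$$\frac{|G|}{|K|}=\sum_{X\in\cX}\frac{|\sigma_X(g)|^2}{\sigma_X(1)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that the constant function is a linear combination of the $\sigma_X$, that the $\sigma_X$ separate the superclasses, and that $\sigma_X(g^{-1})=\overline{\sigma_X(g)}$. For (b), the set $AB$ is the support of $\one_A*\one_B$, and $N_{A,B}=\one_{A^{-1}}*\one_B$. Part (c) holds because
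$$\one_{K^{-1}}=\frac{1}{|G|}\sum_{\chi\in\Irr(G)}\omega_\chi(K)\chi(1)\chi$$
is a linear combination of the $\sigma_X$. Part (d) is Parseval's identity for $\one_K$ in the orthogonal basis $\{\sigma_X\}$.
\end{proof}

\subsection{Conjugacy classes of permutations}

For the rest of the paper, $G$ is either $S_n$ or $A_n$, with $n\geq 7$. For $g\in S_n$, let $\supp(g)$ be the set of points moved by $g$, let $\mov(g)=|\supp(g)|$, and let $\cyc(g)$ be the number of cycles of $g$, including fixed points. Let $\cC_2$, $\cC_3$ and $\cC_{2,2}$ be the respective $S_n$-classes of
$$\tau=(1\,2),\qquad \gamma=(1\,2\,3)\qquad\text{and}\qquad \rho=(1\,2)(3\,4).$$

An even class of $S_n$ is a single class of $A_n$ unless its cycle lengths are odd and distinct, in which case it \emph{splits} into two classes. Note that the elements of a split class have at most $\sqrt n$ cycles.

An element of the centralizer $Z_G(g)$ is determined by the image of one point from each cycle of $g$. Thus, for $g\in G$ and $\chi\in\Irr(G)$,
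\begin{equation}\label{CentralizerBound}
|\chi(g)|^2\leq|Z_G(g)|\leq n^{\cyc(g)}.
\end{equation}
If $\mov(g)=k>0$, then $g$ has at most $k/2$ nontrivial cycles, so the same argument gives $|Z_{S_n}(g)|\leq (n-k)!\,k^{k/2}$. Since $n!/(n-k)!\geq (n!)^{k/n}\geq(n/e)^k$, the $S_n$-class of $g$ satisfies
\begin{equation}\label{ClassBound}
|g^{S_n}|\geq(\sqrt n/e)^{\mov(g)}.
\end{equation}
We will also use the familiar identity
\begin{equation}\label{CycleSum}
\sum_{g\in S_n}2^{\cyc(g)}=(n+1)!.
\end{equation}

\subsection{Characters of $S_n$ and $A_n$}

For a partition $\lambda\vdash n$, let $\lambda'$ be its conjugate and let $\chi^\lambda$ be the corresponding irreducible character of $S_n$, so that $\chi^{\lambda'}=\sgn\cdot\chi^\lambda$. The degree $\chi^\lambda(1)$ is the number of standard tableaux of shape $\lambda$. In addition to the hook length formula, the branching rule and the Pieri rule, we use the following classical facts (see \cite{JK}, and \cite{In} for (C1)).
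\begin{description}
\item[(C1)] If $\ct(b)=j-i$ is the content of the box $b$ in row $i$ and column $j$, then
$$\omega_{\chi^\lambda}(\cC_2)=\sum_{b\in\lambda}\ct(b)\qquad\text{and}\qquad \omega_{\chi^\lambda}(\cC_3)=\sum_{b\in\lambda}\ct(b)^2-\binom n2.$$
\item[(C2)] Let $f_k(g)$ be the number of $k$-element subsets stabilized by $g$, with $f_{-1}=0$. Then $\chi^{(n-k,k)}=f_k-f_{k-1}$ for $0\leq k\leq n/2$.
\item[(C3)] The character $\chi^\lambda$ vanishes on the $n$-cycles unless $\lambda$ is a hook. The degrees of the hook characters sum to $2^{n-1}$.
\item[(C4)] If $\lambda\neq\lambda'$, then $\chi^\lambda$ and $\chi^{\lambda'}$ restrict to the same irreducible character of $A_n$. If $\lambda=\lambda'$, then $\chi^\lambda$ restricts to the sum of two irreducible characters $\chi^\lambda_+$ and $\chi^\lambda_-$. These exhaust $\Irr(A_n)$, with no further coincidences.
\item[(C5)] Taking diagonal hook lengths gives a bijection $\lambda\mapsto\cC(\lambda)$ from the self-conjugate partitions to the split classes. The character $\chi^\lambda$ is $\pm1$ on $\cC(\lambda)$, and $\chi^\lambda_\pm=\chi^\lambda/2$ on $A_n-\cC(\lambda)$.
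\item[(C6)] Every nonlinear irreducible character of $G$ has degree at least $n-1$.
\end{description}
We say that $\chi\in\Irr(G)$ has \emph{shape} $\lambda$ if it is a constituent of the restriction of $\chi^\lambda$ to $G$. In this case (C4) and (C5) give
\begin{equation}\label{ShapeFacts}
\chi^\lambda(1)\leq2\chi(1),\qquad \frac{\chi(\gamma)}{\chi(1)}=\frac{\chi^\lambda(\gamma)}{\chi^\lambda(1)},\qquad\text{and}\qquad \chi(g)\neq0\ \text{ implies }\ \chi^\lambda(g)\neq0.
\end{equation}

\subsection{The known theories}\label{SectionKnown}

The following are supercharacter theories.

\begin{examples}\hfill
\begin{enumerate}
\item[(E1)] For either group, the \emph{trivial theory} has superclasses $\{1\}$ and $G-\{1\}$.
\item[(E2)] For $S_n$, take the superclasses $\{1\}$, $A_n-\{1\}$ and $S_n-A_n$. Each of the two linear characters forms a block, and the nonlinear characters form the third.
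\item[(E3)] For $S_n$, take each even conjugacy class as a superclass, together with $S_n-A_n$. Each linear character forms a block, and the other blocks are the sets $\{\chi^\lambda,\chi^{\lambda'}\}$. Here (SC0) holds because the distinct functions $\chi^\lambda+\chi^{\lambda'}$ are a basis for the class functions supported on $A_n$.
\item[(E4)] For $S_n$, take the conjugacy classes and the irreducible characters.
\item[(E5)] For $A_n$, choose a set $I$ of self-conjugate partitions of $n$. Start with the conjugacy classes and irreducible characters of $A_n$. For each $\lambda\in I$, join the two halves of $\cC(\lambda)$ and join $\chi^\lambda_+$ with $\chi^\lambda_-$. Here (SC2) follows from (C5).
\end{enumerate}
\end{examples}

If $\selfc(n)$ is the number of self-conjugate partitions of $n$, then (E5) gives $2^{\selfc(n)}$ distinct theories.

\section{Estimates for characters and class products}\label{SectionEstimates}

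The estimates in this section do not involve supercharacter theories. We first compare the values of a character at a $3$-cycle and at a permutation with few cycles. We then show that a product of two permutations usually has fewer cycles than one of its factors.

\subsection{Characters of small degree}

For $\lambda\vdash n$, let $r(\lambda)=\max\{\lambda_1,\lambda'_1\}$. A character can only have small degree if this number is large.

\begin{lemma}\label{Degrees}
Let $\lambda\vdash n$ and $r=r(\lambda)$.
\begin{enumerate}
\item[(a)] We have $\chi^\lambda(1)\geq\big(n/(2er)\big)^n$.
\item[(b)] If $\lambda=(n-k,\mu)$ with $\mu\vdash k\leq n/2$, then $\chi^\lambda(1)\geq\big(\binom nk-\binom n{k-1}\big)\chi^\mu(1)$.
\item[(c)] If $n$ is large and $\chi^\lambda(1)\leq\exp(n^{4/5})$, then $r\geq n-2n^{4/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the hook length formula, since each hook has length less than $2r$.

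For (b), there are $\binom nk-\binom n{k-1}$ standard tableaux of shape $(n-k,k)$. Given one of them, keep its first row and rearrange the entries of its second row into any standard filling of $\mu$. The $j$th entry of the new second row is at least the $j$th entry of the old one, so the result is a standard tableau of shape $\lambda$. Distinct choices give distinct tableaux. (This argument is valid for every $n$.)

For (c), we may assume $r=\lambda_1$. Let $j=\min\{r,n-r\}$, and remove boxes below the first row of $\lambda$ until only $j$ of them remain. This does not increase the number of standard tableaux. By (b), $\chi^\lambda(1)$ is at least the number of standard tableaux of shape $(r,j)$, and so at least the Catalan number $\frac1{j+1}\binom{2j}j\geq2^{j-1}$. Thus $j\leq2n^{4/5}$. On the other hand, (a) gives $r\geq n/6$ for large $n$, so $j=n-r$.
\end{proof}

\begin{lemma}\label{Positive}
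Let $n$ be large. If $\chi\in\Irr(G)$ and $\chi(1)\leq3^n$, then $\chi(\gamma)\geq10^{-4}\chi(1)$.
\end{lemma}

\begin{proof}
Let $\chi$ have shape $\lambda$, and let $r=r(\lambda)$. Then $\chi^\lambda(1)\leq2\cdot3^n$, and since $6e<17$, Lemma \ref{Degrees}(a) gives $r\geq n/17$. The longest row or column of $\lambda$ contributes at least $(r-1)^3/3$ to the sum of the squared contents. Since $|\cC_3|\leq n^3/3$, it follows from (C1) and (\ref{ShapeFacts}) that
$$\frac{\chi(\gamma)}{\chi(1)}=\frac{\omega_{\chi^\lambda}(\cC_3)}{|\cC_3|}\geq\frac{(r-1)^3-3\binom n2}{n^3}\geq17^{-3}-o(1)>10^{-4},$$
as required.
\end{proof}

Much stronger versions of the next lemma are known \cite{Ro,LS}, but the form that we need has a short proof.

\begin{lemma}\label{Decay}
If $h\in G$ has at most $n^{3/4}$ cycles and $\chi\in\Irr(G)$ is nonlinear, then
$$|\chi(h)|/\chi(1)=O(n^{-1/5}).$$
\end{lemma}

\begin{proof}
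Let $c=\cyc(h)$, and assume that $n$ is large. If $\chi(1)\geq\frac12\exp(n^{4/5})$, then the result follows from (\ref{CentralizerBound}).

Otherwise, the shape $\lambda$ of $\chi$ satisfies $r(\lambda)\geq n-2n^{4/5}$ by Lemma \ref{Degrees}(c). In particular $\lambda\neq\lambda'$, so $\chi$ is the restriction of $\chi^\lambda$. Conjugating $\lambda$ does not change $|\chi^\lambda(h)|$, so we may assume that $\lambda=(n-k,\mu)$ with $1\leq k\leq2n^{4/5}$.

Let $\theta$ be the character of $S_n$ induced from the character $1\times\chi^\mu$ of $S_{n-k}\times S_k$. It has degree $\binom nk\chi^\mu(1)$ and contains $\chi^\lambda$. By Lemma \ref{Degrees}(b), the character $\theta-\chi^\lambda$ has degree at most $\binom n{k-1}\chi^\mu(1)$. The formula for an induced character gives $|\theta(h)|\leq f_k(h)\chi^\mu(1)$. A $k$-element set stabilized by $h$ is a union of at most $k$ cycles, so
$$f_k(h)\leq\sum_{i\leq k}\binom ci\leq\binom{c+k}k\leq\frac{c+k}n\binom nk.$$
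Therefore,
$$\frac{|\chi^\lambda(h)|}{\chi^\lambda(1)}\leq\frac{f_k(h)+\binom n{k-1}}{\binom nk-\binom n{k-1}}\leq\frac{\frac{c+k}n+\frac k{n-k+1}}{1-\frac k{n-k+1}},$$
which is $O(n^{-1/5})$.
\end{proof}

\subsection{Cycles in a product of two classes}

Since $2^{\cyc(g)}$ counts the subsets stabilized by $g$, it involves only the two-row characters. This makes its average over a product of classes easy to estimate. For the rest of the paper, let
$$\ell=\lceil(\log n)^2\rceil.$$

\begin{lemma}\label{Product}
Let $1\leq c\leq n$ be an integer, and let $C$ and $C'$ be conjugacy classes of $S_n$ whose elements have at most $c$ cycles. Then
$$\frac1{|C||C'|}\sum_{s\in C,\,t\in C'}2^{\cyc(st)}\leq 2^c(n+1)^3\exp\Big(-\frac{c(n-c)}{8n}\Big).$$
In particular, if $n$ is large and $\ell\leq c\leq n-\ell$, then this average is at most $2^cn^{-5}$.
\end{lemma}

\begin{proof}
Write $\chi_k=\chi^{(n-k,k)}$. By (C2),
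$$2^{\cyc}=\sum_{j=0}^nf_j=\sum_{0\leq k\leq n/2}(n-2k+1)\chi_k\qquad\text{and}\qquad\chi_k(1)=\frac{n-2k+1}{n-k+1}\binom nk.$$
Fix $s\in C$ and $t\in C'$. Since class sums act by scalars on irreducible modules, the average of $\chi_k$ over the products is $\chi_k(s)\chi_k(t)/\chi_k(1)$. The average in the lemma is therefore
\begin{equation}\label{TwoRowSum}
\sum_{0\leq k\leq n/2}(n-k+1)\,\chi_k(s)\,\frac{\chi_k(t)}{\binom nk}.
\end{equation}
To bound the terms we use $|\chi_k|\leq\max\{f_k,f_{k-1}\}$.

If $k\leq c/4$, then $|\chi_k(t)|\leq\binom nk$, and Hoeffding's bound for the binomial tail gives
$$|\chi_k(s)|\leq\sum_{i\leq c/4}\binom ci\leq2^ce^{-c/8}.$$

If $k>c/4$, then we use $|\chi_k(s)|\leq2^c$, and let $z=k/(n-k)\in(0,1]$. If $t$ has cycle lengths $\mu_1,\mu_2,\ldots$, then
$$\sum_jf_j(t)z^j=\prod_i(1+z^{\mu_i})\leq(1+z)^c,$$
so $|\chi_k(t)|\leq z^{-k}(1+z)^c$. For this choice of $z$, the largest of the $n+1$ terms in the binomial expansion of $(1+z)^n$ is $\binom nkz^k$. Thus,
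$$\frac{|\chi_k(t)|}{\binom nk}\leq(n+1)(1+z)^{c-n}=(n+1)\Big(1-\frac kn\Big)^{n-c}\leq(n+1)\exp\Big(-\frac{c(n-c)}{4n}\Big).$$

In both cases the $k$th term of (\ref{TwoRowSum}) is at most $2^c(n+1)^2\exp\big(-c(n-c)/(8n)\big)$ in absolute value, which proves the inequality. If $\ell\leq c\leq n-\ell$, then $c(n-c)/n\geq\ell/2$, and $(n+1)^3e^{-\ell/16}\leq n^{-5}$ for large $n$.
\end{proof}

\section{The superclass of a $3$-cycle}\label{SectionThreeCycles}

Fix a supercharacter theory $(\cK,\cX)$ of $G$, and let $T$ be the superclass containing $\gamma$. This section shows that, for large $n$, either $T=\cC_3$ or the theory is (E1) or (E2). Call a superclass $S$ \emph{thin} if
$$S\neq\{1\}\qquad\text{and}\qquad|S|<\exp(-n^{2/3})\,|G|.$$

\subsection{Theories without a thin superclass}

\begin{proposition}\label{Thick}
Let $n$ be large. If no superclass is thin, then the theory is (E1) or (E2).
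\end{proposition}

\begin{proof}
By (\ref{CycleSum}), at most $(n+1)!\,2^{-n^{3/4}}$ permutations have more than $n^{3/4}$ cycles. Since $T$ is not thin, it contains an element $h$ with at most $n^{3/4}$ cycles.

Call a block \emph{nonlinear} if it contains a nonlinear character. We claim that
\begin{equation}\label{LargeBlocks}
\sigma_X(1)>9^n\qquad\text{for every nonlinear block $X$.}
\end{equation}
If not, then each $\chi\in X$ has degree at most $3^n$, and Lemma \ref{Positive} gives $\sigma_X(\gamma)\geq10^{-4}\sigma_X(1)$. At most one character in $X$ is linear, so Lemma \ref{Decay} gives
$$|\sigma_X(h)|\leq1+O(n^{-1/5})\,\sigma_X(1).$$
Since $\sigma_X(1)\geq(n-1)^2$ by (C6), this contradicts $\sigma_X(h)=\sigma_X(\gamma)$.

Now let $g\in G$ be an $n$-cycle or an $(n-1)$-cycle; one of these two types is even and the other is odd. Suppose that $\chi\in\Irr(G)$ has shape $\lambda$ and $\chi(g)\neq0$. By (\ref{ShapeFacts}), (C3) and the branching rule, $\lambda$ is obtained by adding a box to a hook of size $n-1$. So $\chi^\lambda$ occurs in the character induced from the sum of the hook characters of $S_{n-1}$, which has degree $n2^{n-2}$. The degrees of all such $\chi$ therefore sum to at most $n2^{n-2}$. Since $|\chi(g)|^2\leq|Z_G(g)|\leq n$,
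$$\sum_{X\in\cX}|\sigma_X(g)|\leq\sum_{\chi\in\Irr(G)}\chi(1)|\chi(g)|\leq n^{3/2}2^n.$$
Combining this with (\ref{LargeBlocks}), we obtain
$$\sum_{X\text{ nonlinear}}\frac{|\sigma_X(g)|^2}{\sigma_X(1)}\leq\frac{n^34^n}{9^n}\leq2^{-n}.$$

Let $m=2$ if $G=S_n$ and $\{\sgn\}$ is a block, and let $m=1$ otherwise. If $K$ is the superclass of $g$, then Lemma \ref{Basics}(d) gives $|G|/|K|\leq m+2^{-n}$, so
$$|K|\geq\frac{|G|}m-2^{-n}|G|.$$
If $m=1$, then $G-K$ is a union of superclasses with at most $2^{-n}|G|$ elements. None of them is thin, so $G-K=\{1\}$ and the theory is (E1).

If $m=2$, then $\sgn$ is constant on superclasses, so $K\subseteq gA_n$, and $gA_n-K$ is a union of superclasses with at most $2^{-n}|G|$ elements. Thus $K=gA_n-\{1\}$. Since we may take $g$ of either parity, the theory is (E2).
\end{proof}

\subsection{From thin superclasses to small supports}

Every nonidentity permutation differs from one of its conjugates by a double transposition. Consequently, the superclass of $\rho$ is never much larger than any other nonidentity superclass of small density, and it contains many of its own products.

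\begin{proposition}\label{SmallSupport}
Let $n$ be large. If some superclass is thin, then $\mov(t)\leq12\ell+30$ for all $t\in T$.
\end{proposition}

\begin{proof}
First let $S\neq\{1\}$ be any superclass with
\begin{equation}\label{NearlyThin}
|S|\leq n^4\exp(-n^{2/3})\,|G|.
\end{equation}
By (\ref{CentralizerBound}), each $s\in S$ satisfies $n^{\cyc(s)}\geq n^{-4}\exp(n^{2/3})$, so $\cyc(s)>\sqrt n$. In particular, $S$ meets no split class, and is a union of $S_n$-classes.

For each $s\in S$ there exists $d\in\cC_{2,2}$ with $sd\in S$. Indeed, if $\mov(s)\geq4$, then $s$ has either two nontrivial cycles or a cycle of length at least four. So we can choose $a,b$ such that $a,b,s^{-1}a,s^{-1}b$ are distinct, and then
$$(a\ b)\,s\,(a\ b)=s\cdot(s^{-1}a\ \ s^{-1}b)(a\ b).$$
In the remaining cases we may relabel the points so that $s$ is $\tau$ or $\gamma$, and $s\rho$ has the same cycle type as $s$. Summing $N_{S,S}$ over $\cC_{2,2}$, which is a single class of $G$ with fewer than $n^4$ elements, we conclude that
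\begin{equation}\label{Return}
N_{S,S}(\rho)\geq|S|/n^4.
\end{equation}

Let $D$ be the superclass containing $\rho$, and take $S$ to be thin. The function $N_{S,S}$ is constant on $D$ and its values on $G$ sum to $|S|^2$, so (\ref{Return}) gives $|D|\leq n^4|S|$. Thus $D$ itself satisfies (\ref{NearlyThin}). It follows that $D$ is a union of $S_n$-classes with more than $\sqrt n$ cycles, and that $N_{D,D}(\rho)\geq|D|/n^4$.

Since $D=D^{-1}$, the number of triples $(s,t,u)\in D^3$ with $stu=1$ is
$$\sum_{t\in D}N_{D,D}(t)=|D|\,N_{D,D}(\rho)\geq|D|^2/n^4.$$
This set of triples is invariant under cyclic rotation, so in at least a third of them $u$ has at least as many cycles as $s$ and $t$. Therefore,
\begin{equation}\label{ManyPairs}
\#\big\{(s,t)\in D^2\ \big|\ \cyc(st)\geq\max\{\cyc(s),\cyc(t)\}\big\}\geq\frac{|D|^2}{3n^4}.
\end{equation}

Let $D_0$ be the set of elements of $D$ with more than $n-\ell$ cycles. Consider two classes $C,C'\subseteq D-D_0$, and let $c$ be the larger of their numbers of cycles. Then $\ell\leq c\leq n-\ell$, so by Lemma \ref{Product} at most $n^{-5}|C||C'|$ pairs in $C\times C'$ satisfy $\cyc(st)\geq c$. Comparing with (\ref{ManyPairs}),
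$$\frac{|D|^2}{3n^4}\leq\frac{|D|^2}{n^5}+2|D||D_0|,$$
so $|D|\leq7n^4|D_0|$. Each element of $D_0$ is a product of fewer than $\ell$ transpositions, so $|D_0|\leq n^{2\ell}$ and $|D|\leq n^{2\ell+5}$.

By (\ref{ClassBound}), each $d\in D$ satisfies $n^{\mov(d)/3}\leq|D|$, so $\mov(d)\leq6\ell+15$. Finally, $DD$ is a union of superclasses that contains $\gamma=(1\,2)(4\,5)\cdot(2\,3)(4\,5)$. Thus $T\subseteq DD$, and the result follows.
\end{proof}

\subsection{Isolating the $3$-cycles}

Once the supports are small, the function $N_{T,T}$ can tell a $3$-cycle from anything else in $T$.

\begin{proposition}\label{Isolate}
Let $n$ be large. If some superclass is thin, then $T=\cC_3$.
\end{proposition}

\begin{proof}
Choose $g\in T$ with $k=\mov(g)$ maximal, so that $3\leq k=O((\log n)^2)$ by Proposition \ref{SmallSupport}. In particular, $T$ is a union of $S_n$-classes. Write $N=N_{T,T}$, and recall that $N(g)=N(\gamma)$.

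We begin with a lower bound for $N(\gamma)$. For $t\in T$, $a\in\supp(t)$ and $x\notin\supp(t)$, the conjugate
$$(a\ x)\,t\,(a\ x)=t\cdot(t^{-1}a\ \ x)(a\ x)$$
is the product of $t$ and a $3$-cycle. Different pairs $(a,x)$ give conjugates with different supports, so
\begin{equation}\label{LowerCount}
\frac{n(n-1)(n-2)}3\,N(\gamma)\geq\sum_{t\in T}\mov(t)\big(n-\mov(t)\big).
\end{equation}
Each term on the right is at least $2(n-2)$, so $N(\gamma)\geq6|T|/n^2$.

For an upper bound on $N(g)$, note that $tg$ moves every point in the symmetric difference of $\supp(t)$ and $\supp(g)$. By the maximality of $k$,
\begin{equation}\label{Overlap}
tg\in T\qquad\text{implies}\qquad|\supp(t)\cap\supp(g)|\geq\mov(t)/2.
\end{equation}

Suppose that $k\geq5$. In a class with $\mov(t)=j\leq k$, the support is uniformly distributed among the $j$-element sets. With $i=\lceil j/2\rceil$, the proportion of the class satisfying the inequality in (\ref{Overlap}) is at most
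$$\binom ki\Big(\frac jn\Big)^i\leq\Big(\frac{k^2}n\Big)^{i}.$$
Thus the classes with $j\geq5$ contribute at most $|T|k^6/n^3$ to $N(g)$. At most $n^j$ permutations move exactly $j$ points, so the classes with $2\leq j\leq4$ contribute at most $3k^4n^2$. Since $|T|\geq\binom nk\geq\binom n5$, we obtain $N(g)=o(|T|/n^2)$, a contradiction.

Suppose that $k=4$. Then $T$ has at least $3\binom n4$ elements that move four points, and (\ref{LowerCount}) gives
$$N(\gamma)\geq\tfrac32(n-3)(n-4).$$
Only $O(n)$ permutations move at most one point outside $\supp(g)$. By (\ref{Overlap}), any other $t$ counted by $N(g)$ has support $\{a,b,x,y\}$, where $a,b\in\supp(g)$ and $x,y\notin\supp(g)$. The symmetric difference of the supports already has four points, so $tg$ fixes $a$ and $b$. Then $g(a)=t^{-1}(a)$ lies in both supports and differs from $a$, so it equals $b$; similarly $g(b)=t^{-1}(b)=a$. Thus $(a\ b)$ is a cycle of $g$, and $t=(a\ b)(x\ y)$. There are at most $2\binom n2$ such $t$, so $N(g)\leq n^2+O(n)$, again a contradiction.

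Therefore $k=3$, and $T$ is either $\cC_3$ or $\cC_2\cup\cC_3$. In the second case, $N(\tau)$ counts $2(n-2)$ transpositions and $2(n-2)$ three-cycles, whereas $N(\gamma)$ counts $3$ transpositions and $3(n-3)+1$ three-cycles. Since $4n-8\neq3n-5$, we conclude that $T=\cC_3$.
\end{proof}

\section{The classification}\label{SectionClassification}

This section determines the theories in which $\cC_3$ is a superclass. Note that in such a theory $A_n=\bigcup_j(\cC_3)^j$ is a union of superclasses, and hence so is its complement. We first recover the cycle types of the even permutations, then treat the odd permutations, and finally assemble the main result.

\subsection{Recovering cycle types}

\begin{lemma}\label{Moved}
If $\cC_3$ is a superclass, then $\mov$ is constant on each superclass contained in $A_n$. If $G=S_n$ and $\cC_2$ is also a superclass, then $\mov$ is constant on every superclass.
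\end{lemma}

\begin{proof}
Suppose that $\lambda\vdash n$ is neither a row nor a column, and choose a standard tableau of shape $\lambda$ whose first three boxes form the shape $(2,1)$. For $i\geq4$, the content of the $i$th box has absolute value at most $i-2$. Thus,
$$\sum_{b\in\lambda}\ct(b)^2\leq2+\sum_{i=4}^n(i-2)^2,$$
with equality exactly when $\lambda$ is $(n-1,1)$ or its conjugate. For a row or a column the sum is strictly larger than the right side.

By (C1), (\ref{ShapeFacts}) and Lemma \ref{Basics}(c), the set $Y$ of irreducible characters of $G$ with shape $(n-1,1)$ or $(n-1,1)'$ is therefore a union of blocks. On $A_n$, the function $\sigma_Y$ is a nonzero multiple of $\chi^{(n-1,1)}=n-1-\mov$, which proves the first statement. For the second, the two characters in $Y$ have opposite nonzero values of $\omega_\chi(\cC_2)$, so $\{\chi^{(n-1,1)}\}$ is a block.
\end{proof}

\begin{lemma}\label{Reconstruct}
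Suppose that $\cC_3$ is a superclass, and let $\Omega$ be a coset of $A_n$ in $G$. If $\mov$ is constant on each superclass in $\Omega$, then so is the cycle type.
\end{lemma}

\begin{proof}
Let $g,g'\in\Omega$ lie in the same superclass, and induct on $k=\mov(g)=\mov(g')$. By induction, each $S_n$-class $C\subseteq\Omega$ whose elements move at most $k-2$ points is a union of superclasses. For all such $C$,
\begin{equation}\label{SameCounts}
N_{\cC_3,C}(g)=N_{\cC_3,C}(g').
\end{equation}

We compute these numbers. If $x\in\cC_3$ and $\mov(xg)\leq k-2$, then $x$ agrees with $g^{-1}$ at two points of $\supp(g)$. Any two points of a $3$-cycle are consecutive in some order, so $x=(b\ \ g^{-1}b\ \ g^{-2}b)$ for a point $b$ in a cycle of $g$ of length $j\geq3$. Conversely, multiplication by such an $x$ replaces this cycle by a cycle of length $j-2$ and two fixed points. Each $j$-cycle of $g$ gives $w_j$ different elements $x$, where
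$$w_3=1\qquad\text{and}\qquad w_j=j\quad\text{for $j\geq4$.}$$

Record the cycle type of $g$ as a vector $\bm=\sum_{j\geq2}m_j\be_j$, where $m_j$ is the number of $j$-cycles and the $\be_j$ are basis vectors. Set $\be_1=0$, and for $j\geq3$ let
$$\bv_j=\be_j-\be_{j-2}.$$
The vectors $\bv_j$ are linearly independent. The left side of (\ref{SameCounts}) is therefore $w_jm_j$ if $C$ has type $\bm-\bv_j$, and is zero if $C$ is not of this form.

Suppose that the type $\bm'$ of $g'$ differs from $\bm$. Since $\mov(g)=\mov(g')$, at least one of $g,g'$ has a cycle of length at least three. By (\ref{SameCounts}), each cycle length $j\geq3$ of $g$ is matched with a cycle length $j'\geq3$ of $g'$, and vice versa, in such a way that
$$\bm-\bm'=\bv_j-\bv_{j'}\qquad\text{and}\qquad w_jm_j=w_{j'}m'_{j'}.$$
The first equation determines the pair $(j,j')$ and shows that $j\neq j'$. Hence $j$ is the only cycle length of $g$ that exceeds two, and likewise $j'$ for $g'$. In particular, $m'_j=m_{j'}=0$.

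By symmetry assume that $j>j'$. Comparing the coefficients of $\be_j$ and $\be_{j'}$ in the first equation, we find that $m_j=1$, and that $m'_{j'}$ is $2$ if $j'=j-2$ and is $1$ otherwise. The second equation now says that either $w_j=w_{j'}$, or $j\geq5$ and $w_j=2w_{j-2}$. Neither is possible, so $\bm=\bm'$.
\end{proof}

\subsection{The odd permutations}

\begin{lemma}\label{Odd}
Let $n$ be large and $G=S_n$. If every even conjugacy class is a superclass, then the superclass $R$ containing $\tau$ is either $\cC_2$ or $S_n-A_n$.
\end{lemma}

\begin{proof}
Note that $R$ consists of odd permutations. Suppose $R\neq\cC_2$, and choose $h\in R$ with $c=\cyc(h)$ minimal, so that $c\leq n-3$.

The set $B$ of even permutations with at least $c-1$ cycles is a union of superclasses, and $R\tau\subseteq B$. Since $N_{R,B}$ is constant on $R$, it follows that $RR\subseteq B$. In particular, every product of two conjugates of $h$ has at least $c-1$ cycles. By Lemma \ref{Product}, this rules out $\ell\leq c\leq n-\ell$. If $c>n-\ell$, then $\mov(h)\leq2\ell$, so $h$ has a conjugate with disjoint support. Their product has $c-(n-c)\leq c-3$ cycles, which is also impossible. Thus $c<\ell$.

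By Lemma \ref{Basics}(c), characters in the same block have proportional restrictions to $A_n$. By (C4), each block $X$ is therefore a singleton or a pair $\{\chi^\lambda,\chi^{\lambda'}\}$, and in the latter case $\sigma_X(\tau)=0$.

Suppose that $\{\chi^\lambda\}$ is a block, where $\chi^\lambda$ is nonlinear and $\chi^\lambda(\tau)\neq0$. Then $\chi^\lambda(\tau)=\chi^\lambda(h)$. Since $\omega_{\chi^\lambda}(\cC_2)$ is a nonzero integer, (\ref{CentralizerBound}) gives
$$\chi^\lambda(1)\leq\binom n2|\chi^\lambda(h)|\leq n^{2+\ell/2}\leq\exp(n^{4/5}).$$
By Lemma \ref{Degrees}(c), $r(\lambda)=n-k$ with $k\leq2n^{4/5}$. The $k$ boxes outside the longest row or column have contents of absolute value at most $k$, so (C1) gives
$$\frac{|\chi^\lambda(h)|}{\chi^\lambda(1)}=\frac{|\chi^\lambda(\tau)|}{\chi^\lambda(1)}\geq\frac{\binom{n-k}2-k^2}{\binom n2}=1-o(1).$$
This contradicts Lemma \ref{Decay}.

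Thus only the linear characters contribute to the sum in Lemma \ref{Basics}(d) at $g=\tau$. It follows that $|G|/|R|\leq2$, so $R=S_n-A_n$.
\end{proof}

\subsection{The list of all supercharacter theories}

Recall the theories (E1)--(E5) of Section \ref{SectionKnown}.

\begin{theorem}\label{Main}
There is an absolute constant $n_0$ such that the following hold for all $n\geq n_0$.
\begin{enumerate}
\item[(a)] The group $S_n$ has exactly four supercharacter theories, namely (E1), (E2), (E3) and (E4).
\item[(b)] The group $A_n$ has exactly $2^{\selfc(n)}+1$ supercharacter theories, namely (E1) and the theories (E5).
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a theory of $G$ other than (E1) and (E2). By Proposition \ref{Thick} it has a thin superclass, so by Proposition \ref{Isolate} the set $\cC_3$ is a superclass. By Lemmas \ref{Moved} and \ref{Reconstruct}, each superclass in $A_n$ lies in a single $S_n$-class.

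If $G=A_n$, then each superclass is either a conjugacy class of $A_n$ or the union of the two halves of a split class. Thus the theory is one of the theories (E5).

If $G=S_n$, then each even conjugacy class is a superclass, and Lemma \ref{Odd} applies. If the odd permutations form a superclass, then the theory is (E3). Otherwise $\cC_2$ is a superclass, and Lemmas \ref{Moved} and \ref{Reconstruct} show that each odd conjugacy class is a superclass as well. In this case the theory is (E4).
\end{proof}

\begin{remarks}\hfill
\begin{enumerate}
\item[(R1)] The orbits of the full automorphism group of $S_6$ give a theory of $S_6$ and a theory of $A_6$ that are not on these lists.
\item[(R2)] By \cite{BLLW}, only one nonsolvable group has exactly two supercharacter theories. Theorem \ref{Main} shows that infinitely many have exactly four.
\item[(R3)] The end of \cite{Th} asks which normal subgroups a given supercharacter theory detects. For large symmetric groups, every theory other than the trivial one detects them all.
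\end{enumerate}
\end{remarks}

The theorem can also be phrased without reference to supercharacters. For a class function $f$ of $S_n$, let $V(f)$ be the smallest space of functions $S_n\rightarrow\CC$ that contains $f$, $\one_{S_n}$ and $\one_{\{1\}}$, and is closed under both pointwise multiplication and convolution.

\begin{corollary}
Let $n\geq n_0$, and let $f$ be a class function of $S_n$.
\begin{enumerate}
\item[(a)] If $f$ is not constant on the odd permutations, then $V(f)$ is the space of all class functions.
\item[(b)] If $f$ is not constant on $A_n-\{1\}$, then $V(f)$ contains every class function supported on $A_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under either product, the class functions form a direct product of copies of $\CC$, and $V(f)$ is a unital subalgebra. Thus $V(f)$ has a basis $\{\one_K\mid K\in\cK\}$ for a partition $\cK$ of $S_n$ with $\{1\}\in\cK$, and also a basis $\{\sigma_X\mid X\in\cX\}$ for a partition $\cX$ of $\Irr(S_n)$. Then $(\cK,\cX)$ is a supercharacter theory, and $f$ is constant on its superclasses. By Theorem \ref{Main}, this theory is (E4) in case (a), and is (E3) or (E4) in case (b).
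\end{proof}

For example, part (a) applies to every nonlinear $\chi^\lambda$ with $\lambda\neq\lambda'$, and to the indicator function of every nonempty union of odd classes other than $S_n-A_n$.

Finally, given a supercharacter theory of $G$, let $\Gamma$ be the group of bijections $\varphi:G\rightarrow G$ such that $\varphi(x)\varphi(y)^{-1}$ and $xy^{-1}$ lie in the same superclass for all $x,y\in G$. The theory, or its central Schur ring, is \emph{schurian} if the stabilizer of $1$ in $\Gamma$ is transitive on each superclass. Following Ryabov \cite{Ry}, $G$ is a \emph{generalized Schur group} if all of its central Schur rings are schurian.

\begin{corollary}
For $n\geq n_0$, the symmetric group $S_n$ is a generalized Schur group.
\end{corollary}

\begin{proof}
The central Schur rings over a group are exactly the spans of the superclass sums of its supercharacter theories \cite{He}, so it suffices to check the four theories of Theorem \ref{Main}. For (E1), $\Gamma$ contains every bijection, and for (E2) it contains every bijection that preserves $A_n$. For (E3) and (E4) it contains the conjugations. For (E3) it also contains the bijections that fix $A_n$ pointwise and multiply each odd permutation on the right by a fixed element of $A_n$. In each case the stabilizer of $1$ is transitive on every superclass.
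\end{proof}

\begin{remark}
The proof of Proposition \ref{Thick} depends on an element $g$ for which $\sum_\chi\chi(1)|\chi(g)|$ is far smaller than $|G|^{1/2}$. In $\GL_n(\FF_q)$ the natural analogue of a long cycle is a Singer cycle, but already the Steinberg character is nonzero there. A classification for groups of Lie type would therefore need a replacement for this step.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} C. Andr\'e, Basic characters of the unitriangular group, \emph{J. Algebra} \textbf{175} (1995), 287--319.

\bibitem{BLLW} S. Burkett, J. Lamar, M. L. Lewis and C. Wynn, Groups with exactly two supercharacter theories, \emph{Comm. Algebra} \textbf{45} (2017); arXiv:1506.00015.

\bibitem{CMP} G. Chen, M. Muzychuk and I. Ponomarenko, The Schur--Wielandt theory for central S-rings, \emph{Algebra Logic} \textbf{55} (2016); arXiv:1505.01352.

\bibitem{DI} P. Diaconis and I. M. Isaacs, Supercharacters and superclasses for algebra groups, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 2359--2392.

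\bibitem{He} A. O. F. Hendrickson, Supercharacter theory constructions corresponding to Schur ring products, \emph{Comm. Algebra} \textbf{40} (2012), 4420--4438.

\bibitem{HW} S. P. Humphries and D. R. Wagner, Central Schur rings over the projective special linear groups, \emph{Comm. Algebra} \textbf{45} (2017).

\bibitem{In} R. E. Ingram, Some characters of the symmetric group, \emph{Proc. Amer. Math. Soc.} \textbf{1} (1950), 358--369.

\bibitem{JK} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison--Wesley, 1981.

\bibitem{La} J. Lamar, \emph{Lattices of supercharacter theories}, Ph.D. thesis, University of Colorado Boulder, 2018.

\bibitem{LS} M. Larsen and A. Shalev, Characters of symmetric groups: sharp bounds and applications, \emph{Invent. Math.} \textbf{174} (2008), 645--687.

\bibitem{LM} K. H. Leung and S. H. Man, On Schur rings over cyclic groups, II, \emph{J. Algebra} \textbf{183} (1996), 273--285.

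\bibitem{Mu} M. Muzychuk, Subschemes of the Johnson scheme, \emph{European J. Combin.} \textbf{13} (1992), 187--193.

\bibitem{Ro} Y. Roichman, Upper bound on the characters of the symmetric groups, \emph{Invent. Math.} \textbf{125} (1996), 451--485.

\bibitem{Ry} G. Ryabov, On generalized Schur groups, arXiv:2209.00289.

\bibitem{Th} N. Thiem, Supercharacter theories of type $A$ unipotent radicals and unipotent polytopes, \emph{Algebr. Comb.} \textbf{1} (2018), 23--45.

\bibitem{Ya} N. Yan, \emph{Representation theory of the finite unipotent linear groups}, Ph.D. thesis, University of Pennsylvania, 2001.

\end{thebibliography}

\end{document}
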